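\documentclass{article}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\RO}{\mathsf{RO}}
\newcommand{\Adm}{\mathsf{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nomi}{\mathbf{i}}
\newcommand{\Ineq}{\mathsf{Ineq}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Correspondence and Canonicity for Possibility Semantics\\ by Self-Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao proved that every inductive modal inequality has an effectively computable first-order correspondent over both full and filter-descriptive possibility frames, and is therefore filter-canonical. We give a short, self-contained and choice-free proof. A propositional variable is eliminated by substituting a first-order condition into itself, and one lemma shows that this operation preserves a compactness property which yields admissible witnesses. The proof uses no expanded modal language, no rewriting calculus and no theory of canonical extensions. The same lemma also gives Zhao's soundness theorems for all inequalities on which the algorithm ALBA succeeds.
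\end{abstract}

\section{Introduction}

\paragraph{Possibility semantics.}
In the semantics of Humberstone \cite{Hu81}, developed systematically by Holliday \cite{Ho}, formulas are evaluated at partial states ordered by refinement, and they denote regular open sets of states. Full possibility frames play the role of Kripke frames, and filter-descriptive frames that of descriptive frames. Yamamoto \cite{Ya} proved Sahlqvist correspondence over full frames. Holliday \cite[Theorem 7.20]{Ho} deduced from \cite{CPcon} that the inductive formulas of Goranko and Vakarelov \cite{GV} are filter-canonical. Zhao \cite{Zh} then showed that from any inductive inequality one can compute a single first-order sentence which expresses its validity on both kinds of frames. This is the theorem we reprove.

\paragraph{Unified correspondence.}
Zhao's proof adapts the algorithm ALBA \cite{CP12,CPnd}, a descendant of SQEMA \cite{CGV}. The algorithm writes minimal valuations as terms in a language with nominals and adjoint modalities. One has to show that it succeeds on inductive input and that its rules are sound. Soundness on filter-descriptive frames takes most of the work, because minimal valuations need not be admissible. The regular open algebra is identified with a constructive canonical extension, and formulas of the expanded language are classified as syntactically open or closed. Five lemmas about open and closed elements then lead to two topological Ackermann lemmas, with most proofs referred to \cite{PSZ}. The proof of constructive canonicity in \cite{CPcon} has the same architecture. The more direct treatments in \cite{CPS,Ya} concern correspondence for smaller classes of formulas.

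\paragraph{Methodology.}
We never write a minimal valuation as a modal term. Read $p$ and $\neg p$ as independent sets $X$ and $Y$, so that the requirements on a counterexample become a monotone first-order condition $\Phi(X,Y)$. Let $v^\perp$ be the set of states incompatible with $v$, and $W$ the set of all states. If $\Phi$ asks of $X$ only that it contain a certain set, then
\[
\exists X\,\Phi(X,-X)\quad\Longleftrightarrow\quad \Phi\bigl(W,\{v\mid \Phi(v^\perp,W)\}\bigr).
\]
Iterating this equivalence gives the correspondent. On a filter-descriptive frame the initial condition is \emph{compact}: if it holds of directed unions of admissible sets, it holds of some of their members. Since $v^\perp$ is such a union, compactness applies to both copies of $\Phi$ on the right. This shows at once that the new condition is compact in the remaining variables and that $X$ can be chosen admissible (Lemma \ref{lem:witness}). So no topological property of the minimal valuations has to be established separately.

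Several ingredients are known. The elimination step is a form of Ackermann's lemma \cite{Ac}, which was used with semantic monotonicity hypotheses in \cite{CG}. Obtaining least predicates from closure under intersection follows van Benthem \cite{vB}. The use of regular open closures of points is Yamamoto's \cite{Ya}, and \eqref{eq:skeleton} below is the principle behind the approximation rules of \cite{CPnd,Zh}. Lemma \ref{lem:positive} is a dual form of the lemmas of Esakia \cite{Es} and of Sambin and Vaccaro \cite{SV}. Proving correspondence and canonicity together goes back to \cite{SV} and Kracht \cite{Kr}. The name self-substitution is borrowed from the propositional law $\exists x\,f(x)\leftrightarrow f(f(1))$, see \cite{FTV}. Our contribution is the use of the displayed equivalence to carry definability and compactness through the eliminations.

\paragraph{Structure of the paper.}
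Section \ref{sec:prelim} fixes the semantics, and Section \ref{sec:ind} puts inductive inequalities in normal form. Section \ref{sec:elim} gives the elimination step. Section \ref{sec:can} treats admissible witnesses and proves the main result, Theorem \ref{thm:main}. Section \ref{sec:alba}, which that proof does not need, recovers Zhao's theorems on arbitrary successful runs of ALBA. Section \ref{sec:concl} concludes. We work in ZF throughout.

\section{Preliminaries on possibility semantics}\label{sec:prelim}

This section recalls the definitions and the elementary facts about regular open sets that we use; see \cite{Ho} for background.

\subsection{Language}

Formulas are built from propositional variables and the constants $\bot,\top$ by $\neg,\land,\lor,\to,\Box,\Diamond$. An \emph{inequality} is an expression $\phi\leq\psi$. A formula is \emph{positive} if it is built from variables and constants by $\land,\lor,\Box,\Diamond$, and \emph{negative} if it is built in the same way from negated variables and constants. Two formulas are \emph{equivalent} if they agree in every Boolean algebra with a normal operator (BAO).

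\subsection{Downset topology}

Let $(W,\sqsubseteq)$ be a nonempty poset. If $u\sqsubseteq w$, we call $u$ a \emph{refinement} of $w$. For a down-set $X$, let $-X$ be the set of states with no refinement in $X$. A down-set $X$ is \emph{regular open} if every state outside $X$ has a refinement in $-X$. Every set $-X$ is regular open. The regular open sets form a complete Boolean algebra $\RO$, in which arbitrary meets are intersections and complement is $-$.

Two states are \emph{compatible} if they have a common refinement. Put
\[
v^\perp=-\{u\mid u\sqsubseteq v\}=\{u\mid u\text{ is incompatible with }v\},\qquad \widehat v=-v^\perp .
\]
For $X\in\RO$ we have
\begin{equation}\label{eq:perp}
X\subseteq v^\perp\iff v\in -X,
\end{equation}
since both sides say that the down-set $X$ contains no refinement of $v$. Applied to $-X$, this shows that $\widehat v\subseteq X$ iff $v\in X$. Hence
\begin{equation}\label{eq:dense}
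X=\bigvee\{\widehat v\mid v\in X\}\qquad\text{and, by complementation,}\qquad X=\bigcap\{v^\perp\mid v\in -X\}.
\end{equation}

\subsection{Relational and algebraic semantics}

For $R\subseteq W\times W$ let $\Box X=\{w\mid \forall v\,(wRv\Rightarrow v\in X)\}$. A \emph{possibility frame} is a tuple $\F=(W,\sqsubseteq,R,\Adm)$ in which $\Adm$ is a Boolean subalgebra of $\RO$ closed under $\Box$. Members of $\Adm$ are \emph{admissible}. Formulas are evaluated in the BAO $(\Adm,\Box)$, with $\Diamond=-\Box-$. We write $\F\vDash\phi\leq\psi$ if $\phi\land\neg\psi$ has value $\emptyset$ under every admissible valuation. The frame is \emph{full} if $\Adm=\RO$.

Suppose that $\RO$ is closed under $\Box$. Then formulas can be evaluated at any regular open sets. Unwinding the definitions expresses $w\in\theta(\vec X)$ by a first-order formula in $\sqsubseteq$, $R$ and unary predicates for $\vec X$. The statements $u\in v^\perp$ and $u\in\widehat v$ are first-order too.

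Moreover, $\Box$ preserves all meets of $\RO$, so $\Diamond$ preserves all joins. Call $\sigma(x_1,\dots,x_m)$ a \emph{skeleton} if it is built from $x_1,\dots,x_m$ by $\land$ and $\Diamond$, each variable occurring exactly once. A skeleton preserves all joins in each argument. By \eqref{eq:dense}, for regular open arguments,
\begin{equation}\label{eq:skeleton}
\sigma(\dots,B,\dots)\neq\emptyset\iff \sigma(\dots,\widehat w,\dots)\neq\emptyset\ \text{ for some }w\in B.
\end{equation}

\section{Inductive inequalities}\label{sec:ind}

In this section we recall the class treated in \cite{Zh} and bring its members into essentially the form used in \cite{GV}.

Given $\phi\leq\psi$, sign the root of the syntax tree of $\phi$ with $+$ and that of $\psi$ with $-$. Children inherit the sign of their parent, except that the sign changes under $\neg$ and in the first argument of $\to$. Signed connectives are classified as follows.
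\begin{center}
\begin{tabular}{ll}
\emph{Skeleton nodes}: & $\pm\land,\ \pm\lor,\ \pm\neg,\ +\Diamond,\ -\Box,\ -{\to}$\\
\emph{PIA nodes}: & $\pm\land,\ \pm\lor,\ \pm\neg,\ +\Box,\ -\Diamond,\ +{\to}$
\end{tabular}
\end{center}
The PIA nodes $+\lor$, $-\land$ and $+{\to}$ are called \emph{SRR nodes}. Given a map $\epsilon$ from variables to $\{1,\partial\}$, a leaf is \emph{critical} if it is $+p$ with $\epsilon(p)=1$ or $-p$ with $\epsilon(p)=\partial$.

\begin{definition}
An inequality is \emph{inductive} if there are a map $\epsilon$ and a strict partial order $<$ on its variables such that, for every critical leaf with variable $p$:
\begin{enumerate}
\item the branch from the leaf to the root is a path of PIA nodes followed by a path of Skeleton nodes, either of which may be empty;
\item at each SRR node of the first path, the argument off the branch has no critical leaf and contains only variables $q<p$.
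\end{enumerate}
\end{definition}

For an enumeration $p_1,\dots,p_n$ of the variables, the \emph{clauses with head $p_i$} are given by
\[
\kappa::=p_i\mid\Box\kappa\mid\nu\lor\kappa,\qquad\text{where $\nu$ is negative with variables among $p_1,\dots,p_{i-1}$.}
\]

\begin{lemma}\label{lem:normal}
Let $\phi\leq\psi$ be inductive. After replacing some variables by their negations and suitably enumerating the variables, $\phi\land\neg\psi$ is equivalent to a finite disjunction of formulas $\sigma(\beta_1,\dots,\beta_m)$, where $\sigma$ is a skeleton and each $\beta_j$ is a clause or a negative formula. The disjunction can be found effectively.
\end{lemma}

\begin{proof}
Find $\epsilon$ and $<$ by finite search, and enumerate the variables in an order extending $<$. Replace $p$ by $\neg p$ when $\epsilon(p)=\partial$, and put $\phi\land\neg\psi$ in negation normal form. The unnegated occurrences of variables are now exactly the critical leaves. Boxes come from $+\Box$ and $-\Diamond$, which are not Skeleton nodes. Diamonds come from $+\Diamond$ and $-\Box$, which are not PIA nodes. Disjunctions come from SRR nodes.

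Let $\theta$ be a compound subformula which lies in the scope of a box and is not negative. Its main node is in the PIA part of every critical branch through it. So $\theta$ does not begin with $\Diamond$. If $\theta$ is a disjunction, then one disjunct $\nu$ is negative, and the variables of $\nu$ precede all unnegated variables of the other disjunct. Now $\Box$ and $\nu\lor(\cdot)$ distribute over $\land$. By induction, every subformula in the scope of a box is therefore equivalent to a conjunction of negative formulas and of clauses whose heads occur unnegated in it. The same follows for subformulas beginning with a box.

The whole formula is built from such subformulas, literals and constants by $\land,\lor,\Diamond$. It remains to distribute these outer $\land$ and $\Diamond$ over the outer $\lor$.
\end{proof}

Replacing variables by their negations does not affect validity, because $\Adm$ is closed under $-$.

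\section{Eliminating a variable}\label{sec:elim}

This section gives the elimination step, which depends only on the poset $(W,\sqsubseteq)$. The letters $A,X,Y,Z$ range over $\RO$.

\begin{definition}
A \emph{condition} is a finitary relation on $\RO$ which stays true when its arguments are enlarged. A condition $\Phi(X,Y,\vec Z)$ is \emph{separated} in $(X,Y)$ if for every $\vec Z$ there is an $A$ such that, for all $X$ and $Y$,
\[
\Phi(X,Y,\vec Z)\iff A\subseteq X\ \text{ and }\ \Phi(W,Y,\vec Z).
\]
We write $\Phi^\exists(\vec Z)$ for the condition $\exists X\,\Phi(X,-X,\vec Z)$.
\end{definition}

\begin{lemma}[Self-substitution]\label{lem:elim}
Let $\Phi$ be separated in $(X,Y)$, and put $N(\vec Z)=\{v\mid\Phi(v^\perp,W,\vec Z)\}$. Then $N(\vec Z)$ is regular open, and
\[
\Phi^\exists(\vec Z)\iff\Phi(W,N(\vec Z),\vec Z).
\]
\end{lemma}

\begin{proof}
If $\Phi(W,W,\vec Z)$ fails, then $N(\vec Z)=\emptyset$ and both sides fail. Otherwise $N(\vec Z)=\{v\mid A\subseteq v^\perp\}=-A$ by \eqref{eq:perp}. If $\Phi(X,-X,\vec Z)$ holds, then $-X\subseteq-A$, so $\Phi(W,-A,\vec Z)$ holds. Conversely, $\Phi(W,-A,\vec Z)$ gives $\Phi(A,-A,\vec Z)$.
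\end{proof}

Thus a first-order definition of $\Phi$, possibly with states as parameters, turns into one of $\Phi^\exists$ by a substitution which does not depend on the frame.

\begin{example}
By \eqref{eq:skeleton}, the inequality $\Box p\leq p$ fails on a full frame iff there are compatible states $w,u$ and a set $X$ with $w\in\Box X$ and $u\in-X$. Let $\Phi(X,Y)$ say that $w\in\Box X$ and $u\in Y$. Then $N=\{v\mid w\in\Box v^\perp\}$, and $\Phi(W,N)$ says that $w\in\Box u^\perp$. So $\Box p\leq p$ is valid iff, for every $w$, each state compatible with $w$ is compatible with some $R$-successor of $w$.
\end{example}

\section{Correspondence and canonicity}\label{sec:can}

In this section we show that on filter-descriptive frames the eliminated sets can be taken admissible, and then we prove the main theorem.

\subsection{Filter-descriptive possibility frames}

Write $\Adm(w)=\{a\in\Adm\mid w\in a\}$.

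\begin{definition}[cf.\ \cite{Ho,Zh}]
A possibility frame is \emph{filter-descriptive} if:
\begin{itemize}
\item[(D1)] $\Adm(w)\subseteq\Adm(v)$ implies $v\sqsubseteq w$;
\item[(D2)] $\{a\in\Adm\mid w\in\Box a\}\subseteq\Adm(v)$ implies $wRv$;
\item[(D3)] every proper filter of $\Adm$ is $\Adm(w)$ for some $w$.
\end{itemize}
\end{definition}

Fix such a frame for this subsection and the next. A \emph{directed family} is a nonempty $\D\subseteq\Adm$ in which any two members are contained in a common member.

\begin{lemma}\label{lem:frames}
Let $\D$ be a directed family and $v\in W$.
\begin{enumerate}
\item[(i)] $\bigcup\D$ is regular open, and hence is the join of $\D$ in $\RO$.
\item[(ii)] $v^\perp$ is the union of the directed family $\{-b\mid b\in\Adm(v)\}$.
\item[(iii)] $\Box\bigcup\D=\bigcup\{\Box d\mid d\in\D\}$.
\item[(iv)] $\RO$ is closed under $\Box$.
\end{enumerate}
\end{lemma}

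\begin{proof}
(i) Let $u\notin\bigcup\D$. The sets $a\cap-d$ with $a\in\Adm(u)$ and $d\in\D$ are nonempty, since $a\not\subseteq d$, and they form a filter base. By (D3) some $t$ lies in all of them, and $t\sqsubseteq u$ by (D1). As $t\in-d$ for every $d\in\D$, we have $t\in-\bigcup\D$.

(ii) Each $-b$ is contained in $v^\perp$ by \eqref{eq:perp}. If $u$ lies in no $-b$, the proof of (i) gives $t\sqsubseteq u$ lying in every $b\in\Adm(v)$. Then $t\sqsubseteq v$ by (D1), so $u\notin v^\perp$.

(iii) Let $w\in\Box\bigcup\D$. We must show that the filter $G=\{a\in\Adm\mid w\in\Box a\}$ meets $\D$. This is clear if $G=\Adm$. Otherwise $G=\Adm(t)$ for some $t$, and $wRt$ by (D2). So $t\in d$ for some $d\in\D$, that is, $d\in G$. The other inclusion holds by monotonicity.

(iv) By \eqref{eq:dense}, $\Box X$ is an intersection of sets $\Box v^\perp$, and these are regular open by (i)--(iii).
\end{proof}

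Item (iv), due to Holliday \cite{Ho}, says that the \emph{underlying full frame} $(W,\sqsubseteq,R,\RO)$ exists.

\subsection{Admissible witnesses}

Given directed families $\D_1,\dots,\D_k$, we write $\bigcup\vec\D$ for the tuple of their unions and let $\vec d$ range over $\D_1\times\dots\times\D_k$.

\begin{definition}
A condition $\Phi$ is \emph{compact} if, for all directed families $\vec\D$, whenever $\Phi(\bigcup\vec\D)$ holds, $\Phi(\vec d)$ holds for some $\vec d$.
\end{definition}

By directedness, finite conjunctions of compact conditions are compact. An admissible argument can be held fixed by taking a one-element family.

\begin{lemma}\label{lem:positive}
For every positive formula $\theta$ and every state $w$, the condition $w\in\theta(\vec Z)$ is compact.
\end{lemma}

\begin{proof}
We show by induction on $\theta$ that $\theta(\bigcup\vec\D)=\bigcup_{\vec d}\theta(\vec d)$. The sets $\theta(\vec d)$ form a directed family, so their union is their join by Lemma \ref{lem:frames}(i). Variables and constants are immediate. The operations $\land,\lor,\Diamond$ preserve directed joins in $\RO$, and the case of $\Box$ is Lemma \ref{lem:frames}(iii).
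\end{proof}

\begin{lemma}\label{lem:witness}
Let $\Phi(X,Y,\vec Z)$ be compact and separated in $(X,Y)$. If $\Phi^\exists(\bigcup\vec\D)$ holds, then $\Phi(-b,b,\vec d)$ holds for some $b\in\Adm$ and some $\vec d$. In particular, $\Phi^\exists$ is compact, and when it holds of admissible arguments it has an admissible witness.
\end{lemma}

\begin{proof}
Put $\vec Z=\bigcup\vec\D$ and
\[
J=\{b\in\Adm\mid\Phi(-b,W,\vec d)\text{ for some }\vec d\,\}.
\]
Since $\Phi(W,W,\vec Z)$ holds, compactness gives $\emptyset\in J$. If $b,b'\in J$, then one $\vec d$ serves for both, and separation gives $\Phi(-b\cap-b',W,\vec d)$. So $b\lor b'\in J$, and $J$ is a directed family.

If $\Phi(v^\perp,W,\vec Z)$ holds, then by Lemma \ref{lem:frames}(ii) and compactness some $b\in\Adm(v)$ belongs to $J$. Hence $N(\vec Z)\subseteq\bigcup J$, and Lemma \ref{lem:elim} gives $\Phi(W,\bigcup J,\vec Z)$. By compactness, $\Phi(W,b,\vec d)$ holds for some $b\in J$ and some $\vec d$. After enlarging $\vec d$ we also have $\Phi(-b,W,\vec d)$. By separation, these two statements give $\Phi(-b,b,\vec d)$.
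\end{proof}

\subsection{Results}

\begin{theorem}[Zhao \cite{Zh}]\label{thm:main}
From an inductive inequality $\phi\leq\psi$ one can compute a first-order sentence $\alpha$ in $\sqsubseteq$ and $R$ such that, for every full or filter-descriptive possibility frame $\F=(W,\sqsubseteq,R,\Adm)$,
\[
\F\vDash\phi\leq\psi\iff(W,\sqsubseteq,R)\vDash\alpha.
\]
\end{theorem}

\begin{proof}
On both kinds of frames $\RO$ is closed under $\Box$. The inequality fails iff one of the disjuncts of Lemma \ref{lem:normal} is nonempty under some admissible valuation. Fix a disjunct $\sigma(\beta_1,\dots,\beta_m)$. Let $\beta_j(\vec X,\vec Y)$ be the value of $\beta_j$ when the literal $p_i$ is read as $X_i$ and the literal $\neg p_i$ as $Y_i$. For states $w_1,\dots,w_m$ define the condition
\[
\Phi_n(X_1,Y_1,\dots,X_n,Y_n)\quad:\Longleftrightarrow\quad w_j\in\beta_j(\vec X,\vec Y)\ \text{ for all }j.
\]
By \eqref{eq:skeleton}, the disjunct is nonempty under a valuation $\vec a$ iff there is a tuple $\vec w$ such that $\sigma(\widehat w_1,\dots,\widehat w_m)\neq\emptyset$ and $\Phi_n(a_1,-a_1,\dots,a_n,-a_n)$. For $i=n,\dots,1$ let $\Phi_{i-1}=\Phi_i^\exists$, the eliminated pair being $(X_i,Y_i)$.

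We check that $\Phi_i$ is separated in this pair. Let $H_i$ be the conjunction of the statements $w_j\in\beta_j(\vec X,\vec Y)$ in which $\beta_j$ is a clause with head $p_i$. It involves only $X_i$ and $Y_1,\dots,Y_{i-1}$. The maps $\Box$ and $B\lor(\cdot)$ preserve all meets of $\RO$, including the empty meet, so a clause preserves all meets in its head. For fixed $Y_1,\dots,Y_{i-1}$, therefore, $H_i$ says that $A\subseteq X_i$, where $A$ is the intersection of its solutions. Furthermore,
\[
\Phi_i\iff H_1\land\dots\land H_i\land\Psi_i(Y_1,\dots,Y_i)
\]
for some condition $\Psi_i$: let $\Psi_n$ collect the statements with $\beta_j$ negative, and put $\Psi_{i-1}=(H_i\land\Psi_i)^\exists$. Here $X_i$ occurs only in $H_i$, so $\Phi_i$ is separated.

Applying Lemma \ref{lem:elim} $n$ times now computes a first-order formula $\delta(\vec w)$, independent of $\F$, which defines $\Phi_0$. By construction, $\Phi_0$ holds iff $\Phi_n(a_1,-a_1,\dots,a_n,-a_n)$ holds for some regular open $\vec a$. If $\F$ is full, these sets are admissible. If $\F$ is filter-descriptive, then $\Phi_n$ is compact by Lemma \ref{lem:positive}. By Lemma \ref{lem:witness} all the $\Phi_i$ are compact, and when $\Phi_0$ holds we can choose admissible witnesses $a_1,\dots,a_n$ in this order. In both cases we can take for $\alpha$ the conjunction, over all disjuncts, of the sentences
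\[
\neg\exists\vec w\,\bigl(\sigma(\widehat w_1,\dots,\widehat w_m)\neq\emptyset\ \land\ \delta(\vec w)\bigr).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:can}
Every inductive inequality is filter-canonical: if it is valid on a filter-descriptive frame, then it is valid on the underlying full frame.
\end{cor}

\begin{proof}
The two frames have the same reduct $(W,\sqsubseteq,R)$.
\end{proof}

The corollary can be restated algebraically, as in \cite{Zh}. Holliday \cite[Section 5]{Ho} shows that every nontrivial BAO is isomorphic to the algebra $(\Adm,\Box)$ of a filter-descriptive frame, and that $(\RO,\Box)$ is then its constructive canonical extension. So the corollary says that inductive inequalities are preserved by constructive canonical extensions.

\section{Soundness of ALBA}\label{sec:alba}

Zhao also states correspondence and canonicity for every inequality on which ALBA succeeds, with the output of ALBA as the correspondent. In this section we derive that formulation from the same lemmas.

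We first recall the algorithm \cite[Section 5]{Zh}. Its language has nominals $\nomi$, which denote sets $\widehat w$, and connectives $\blacklozenge$ and $\blacksquare$, which denote the left adjoint of $\Box$ and the right adjoint of $\Diamond$ on $\RO$. The \emph{polarity} of an occurrence in $\xi\leq\chi$ will mean its polarity in $\xi\to\chi$.

The input is first replaced by finitely many inequalities, by distributing, splitting, and substituting $\bot$ or $\top$ for variables that occur only positively or only negatively, respectively. These steps preserve and reflect validity in every BAO. Each resulting inequality $\Ineq$ starts a \emph{system} $(S,\Ineq)$ with $S=\emptyset$. A system asserts that the inequalities in $S$ together imply $\Ineq$, and it is rewritten by three kinds of rules.
\begin{itemize}
\item[(a)] \emph{Approximation.} Take an occurrence in $\Ineq$ of a formula $\gamma$ of the basic language, such that the signed nodes above it are among $+\land$, $-\lor$, $\pm\neg$, $+\Diamond$, $-\Box$, $-{\to}$. Let $\nomi$ be fresh. If the occurrence has sign $+$, replace it by $\nomi$ and add $\nomi\leq\gamma$ to $S$. If it has sign $-$, replace it by $\neg\nomi$ and add $\gamma\leq\neg\nomi$.
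\item[(b)] \emph{Residuation and splitting.} Rewrite a member of $S$ by a Boolean or adjunction law, such as $\gamma\leq\Box\eta\Leftrightarrow\blacklozenge\gamma\leq\eta$. Each of these laws is an equivalence for all regular open values of its letters, and keeps the polarity of each letter.
\item[(c)] \emph{Ackermann rules.} Suppose that $p$ does not occur in $\Ineq$, and that $S$ consists of inequalities $\eta_k\leq p$ with $p$ not in $\eta_k$, and of inequalities in which $p$ occurs only negatively. Delete the former, and substitute $\bigvee_k\eta_k$ for $p$ in the latter. The dual rule uses $p\leq\eta_k$, positive occurrences and $\bigwedge_k\eta_k$.
\end{itemize}
A run \emph{succeeds} if no propositional variable remains. Its output $\mathsf{FO}(\phi\leq\psi)$ is the first-order transcription of the statement that the final systems hold for all values of the nominals.

\begin{theorem}[Zhao \cite{Zh}]\label{thm:alba}
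Suppose that ALBA succeeds on $\phi\leq\psi$. Then $\F\vDash\phi\leq\psi$ iff $\F\vDash\mathsf{FO}(\phi\leq\psi)$, for every full or filter-descriptive $\F$. Hence $\phi\leq\psi$ is filter-canonical and is preserved by constructive canonical extensions.
\end{theorem}

\begin{proof}
We show that no rule changes whether the system has a counterexample with admissible values for the propositional variables. This is clear for (b). For (a), let $\Ineq$ be $\phi'\leq\psi'$. Pushing negations down the branch to $\gamma$ writes $\phi'\land\neg\psi'$ as a skeleton with $\gamma$ or $\neg\gamma$ as one argument, according to the sign, and \eqref{eq:skeleton} applies.

For (c), fix the values of the nominals. Let $\Phi_S$ be the condition that all members of $S$ hold when positive occurrences of each $p_i$ are read as $X_i$ and negative occurrences as $-Y_i$. Setting $Y_i=-X_i$ gives back the usual meaning of $S$. Suppose that the first Ackermann rule turns $S$ into $S'$. Let $(X,Y)$ be the pair belonging to $p$, and $\vec Z$ the other arguments. Then $\Phi_S$ is separated in $(X,Y)$, with $A$ the value of $\bigvee_k\eta_k$. The $\eta_k$ move from negative positions to negative positions, so
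\[
\Phi_{S'}(\vec Z)\iff\Phi_S(W,-A,\vec Z)\iff\Phi_S^\exists(\vec Z).
\]
For the dual rule, exchange $X$ and $Y$ and let $A$ be the complement of the value of $\bigwedge_k\eta_k$. This settles the case of full frames.

On a filter-descriptive frame every $\Phi_S$ in the run is compact. Indeed, $\Phi_\emptyset$ is always true, rule (a) conjoins a condition covered by Lemma \ref{lem:positive}, rule (b) leaves $\Phi_S$ unchanged, and rule (c) preserves compactness by Lemma \ref{lem:witness}. That lemma then supplies the admissible value of $p$ needed in (c). Canonicity follows as in Corollary \ref{cor:can} and the paragraph after it.
\end{proof}

\section{Conclusions and future directions}\label{sec:concl}

The proof of Theorem \ref{thm:main} uses the syntax of inductive inequalities only to obtain separated conditions. Compactness is checked once, for positive formulas of the basic language, and Lemma \ref{lem:witness} carries it through all the eliminations. The syntactic fact that ALBA succeeds on inductive input \cite{CPnd,Zh} is neither used nor reproved, since Lemma \ref{lem:elim} computes the correspondent directly.

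Repeated self-substitution can produce much longer sentences than ALBA does, so the algorithm remains the better tool for calculation. Our argument also relies on Boolean complementation, whereas ALBA applies to general lattice expansions. It would be interesting to know whether Lemma \ref{lem:witness} has an equally short counterpart in that setting.

\end{document}
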